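\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\eb}{\mathbf e}

\begin{document}

\title{An inverse theorem of Freiman type for polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a polymatroidal ideal in $n$ essential variables with $\mu(I^2)=\kappa\mu(I)$. We show that all but $O(\kappa/n)$ elements of the polymatroid lie in one parallel or series class, and that its base ring has regularity $O(\kappa/n)$. For $\kappa=o(n^2)$ we obtain the optimal constant $4$ in the regularity bound. We give a formula for the regularity of every base ring, classify the Freiman polymatroids, and determine the regularities of the base rings of $2$-connected simple graphs. The last two results settle the two problems posed by Herzog, Hibi and Zhu.
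\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and $I\subset K[x_1,\ldots,x_n]$ a monomial ideal generated in one degree. We write $\mu(I)$ for its minimal number of generators, $F(I)$ for its fiber cone and $\ell=\dim F(I)$ for its analytic spread. As observed in \cite{HMZ}, Freiman's lower bound \cite{F} for the size of a sumset gives
\begin{equation}\label{freiman}
\mu(I^2)\geq \ell\mu(I)-\binom{\ell}{2}.
\end{equation}
If equality holds, then $I$ is called a Freiman ideal. Let $s(I)$ be the degree of the $h$-polynomial of $F(I)$. Herzog, Hibi and Zhu \cite[Theorem 1.3]{HHZ} proved that $I$ is Freiman if and only if $s(I)\leq 1$. They found the simple graphs whose cycle matroid is Freiman and left two problems open: to classify all Freiman matroids, and to decide which regularities occur for the base rings of $2$-connected simple graphs with a given number of edges.

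In additive number theory the case of equality is the first step towards an inverse theorem, which describes all sets of small doubling. So one may ask what the doubling constant $\kappa(I)=\mu(I^2)/\mu(I)$ says about $I$ and $F(I)$. In general it does not bound $s(I)$. For $d\geq 3$ the ideal $(x^d,x^{d-1}y,y^d)$ has $\kappa=2$ and $s=d-1$. In this paper we prove an inverse theorem for polymatroidal ideals. Here $F(I)$ is the base ring of a discrete polymatroid. It is Cohen--Macaulay, so that $s(I)$ is its Castelnuovo--Mumford regularity.

Suppose that the generators of $I$ have no common factor and involve all $n$ variables, and let $p$ be the size of the largest parallel or series class. Our main result, Theorem~\ref{main}, says that
\[
s(I)\leq n-p\leq \frac{72\,\kappa(I)}{n}\qquad\text{and}\qquad s(I)+2\leq \frac{4n\,\kappa(I)}{p^2}.
\]
Thus $s(I)+2\leq(4+o(1))\kappa(I)/n$ whenever $\kappa(I)=o(n^2)$, and the constant $4$ cannot be improved. For instance, if $n$ is large, then $\kappa(I)\leq(1-\varepsilon)n$ already forces equality in (\ref{freiman}), see Corollary~\ref{threshold}.

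Two further results describe the polymatroids that arise. Theorem~\ref{formula} computes the regularity of the base ring of a connected polymatroid from the partitions of its ground set. It is an application of a theorem of Fujishige \cite{Fu1}. Related earlier work includes the computation of the $a$-invariant of squarefree Veronese rings \cite{BVV} and the classification of Gorenstein matroids \cite{LM}. Theorem~\ref{structure} shows that a connected polymatroid with $n\geq 2s+2$ is an explicit Cayley sum of $n-s$ products, and gives the sharp lower bound for the number of generators of each power of $I$. Cayley structures of arbitrary lattice polytopes of small degree were studied by Batyrev and Nill \cite{BN} and by Haase, Nill and Payne \cite{HNP}. Our extremal examples are the minimal matroids of Dinolt \cite{Di} and Murty \cite{Mu}, whose Ehrhart polynomials were computed by Ferroni \cite{Fe}.

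In Section~2 we solve the two problems of \cite{HHZ}. Theorem~\ref{classification} lists all Freiman polymatroidal ideals, and Corollary~\ref{matroids} all Freiman matroids. Special classes had been treated by Herzog and Zhu \cite{HZ1,HZ2}. The abstract shape of a Freiman fiber cone is known from \cite{BN,BSS,DG}, but we do not use these descriptions. Theorem~\ref{graphs} answers the question on graphs.

All our results depend on the exchange property, and they concern only the size and the regularity of base rings. They do not settle the larger problems in this area, namely the quadratic generation of the toric ideals of matroids and the Eisenbud--Goto bound for general toric rings.

\section{The doubling and the regularity of polymatroidal ideals}

Let $E=[n]$ and let $\eb_1,\ldots,\eb_n$ be the unit vectors of $\ZZ^n$. Throughout, $I$ is a polymatroidal ideal generated in degree $d$, and $\B$ is the set of exponent vectors of its generators. Its elements are the {\em bases}, and its convex hull $P$ is the {\em base polytope}. For $X\subset E$ we set $u(X)=\sum_{i\in X}u_i$ and
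\[
\rho(X)=\max_{u\in\B}u(X),\qquad \lambda(X)=\min_{u\in\B}u(X)=d-\rho(E\setminus X).
\]
The set $X$ is {\em tight} for $u$ if $u(X)=\rho(X)$. We call $\B$, or $I$, {\em connected} if $\lambda(X)<\rho(X)$ for all $\emptyset\neq X\subsetneq E$. Furthermore we set
\[
\Cc_X=\{u|_X: u\in\B,\ u(X)=\lambda(X)\},\qquad \Dc_X=\{u|_X: u\in\B,\ u(X)=\rho(X)\}.
\]
We will use the following standard facts, see \cite{Ed,Fu2,HH}.

\begin{enumerate}
\item[(P1)] The function $\rho$ is submodular, and $P$ is defined by $u(E)=d$ and $u(X)\leq\rho(X)$ for all $X$. The $k$-fold sumset $k\B$ equals $kP\cap\ZZ^n$. Hence $F(I)$ is the Ehrhart ring of $P$, and is Cohen--Macaulay.
\item[(P2)] If $u,v\in\B$ and $u_i<v_i$, then there exists $j$ with $u_j>v_j$ such that both $u+\eb_i-\eb_j$ and $v-\eb_i+\eb_j$ belong to $\B$.
\item[(P3)] The tight sets of $u\in\B$ are closed under union and intersection. One has $u+\eb_i-\eb_j\in\B$ if and only if $j$ lies in the smallest tight set containing $i$.
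\item[(P4)] If $X\subset Y$, then some base maximizes both $u(X)$ and $u(Y)$, and some base minimizes both.
\item[(P5)] $\Cc_X$ and $\Dc_X$ are the sets of bases of polymatroids on $X$. The bases for which $X$ is tight form the product $\Dc_X\times\Cc_{E\setminus X}$.
\item[(P6)] $\B$ is a product of connected polymatroids on the blocks $E_1,\ldots,E_c$ of a partition of $E$, its {\em components}, and $\dim P=n-c$.
\end{enumerate}

Removing a common factor and unused variables does not change $F(I)$. So we assume that $I$ is not principal and is {\em normalized}, which means that $\lambda(\{i\})=0<\rho(\{i\})$ for all $i$. The {\em dual} of $I$ is the normalized polymatroidal ideal with bases $a-u$, where $u\in\B$ and $a_i=\rho(\{i\})$. Its fiber cone is isomorphic to $F(I)$.

Let $q(I)$ be the least $k\geq 1$ such that $kP$ has a lattice point in its relative interior. By Ehrhart reciprocity \cite[Section 6.3]{BH} we have
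\begin{equation}\label{codegree}
s(I)=\ell-q(I).
\end{equation}
Let $I_1,\ldots,I_c$ be the ideals of the components. Then $q(I)=\max_i q(I_i)$. If the maximum is attained for $i=1$, it follows that
\begin{equation}\label{product}
s(I)=s(I_1)+\sum_{i\geq 2}(|E_i|-1).
\end{equation}
Thus it is enough to compute $q(I)$ when $I$ is connected, in which case $\ell=n$. For a partition $\pi=\{X_1,\ldots,X_m\}$ of $E$ into $|\pi|=m\geq 2$ nonempty blocks let
\[
\nu^+(\pi)=\sum_{i=1}^m\rho(X_i)-d,\qquad \nu^-(\pi)=d-\sum_{i=1}^m\lambda(X_i).
\]
Duality interchanges these two integers, and they are positive if $I$ is connected.

\begin{Theorem}\label{formula}
If $I$ is connected, then $s(I)=n-q(I)$, where
\[
q(I)=\max_{\pi}\left\lceil\frac{|\pi|}{\min\{\nu^+(\pi),\nu^-(\pi)\}}\right\rceil
\]
and $\pi$ runs over the partitions of $E$ into at least two blocks.
\end{Theorem}

\begin{proof}
We recall Fujishige's theorem \cite{Fu1}, see also \cite{FT}. Let $f\colon 2^E\to\ZZ$ satisfy $f(\emptyset)=0$, and $f(X)+f(Y)\geq f(X\cup Y)+f(X\cap Y)$ whenever $X\cap Y\neq\emptyset$ and $X\cup Y\neq E$. Then there exists $u\in\ZZ^n$ with $u(E)=f(E)$ and $u(X)\leq f(X)$ for all $X$, if and only if
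\[
\sum_{i=1}^m f(X_i)\geq f(E)\qquad\text{and}\qquad \sum_{i=1}^m f(E\setminus X_i)\geq(m-1)f(E)
\]
for every partition $\{X_1,\ldots,X_m\}$ of $E$.

Let $f(\emptyset)=0$, $f(E)=kd$, and $f(X)=k\rho(X)-1$ otherwise. The hypothesis holds because $\rho$ is submodular. Since $I$ is connected, no proper nonempty set is tight on all of $P$. Therefore the vectors $u$ in question are exactly the lattice points in the relative interior of $kP$. The two conditions are trivial for $m=1$. For $m\geq2$ they read $k\nu^+(\pi)\geq m$ and $k\nu^-(\pi)\geq m$.
\end{proof}

The partitions with $\nu^-(\pi)=1$ play a special role.

\begin{Lemma}\label{blocks}
{\em (a)} If $Z_1,\ldots,Z_t$ are the components of $\Cc_X$, then $\lambda(X)=\sum_i\lambda(Z_i)$.

{\em (b)} If $I$ is connected and $\pi=\{X_1,\ldots,X_m\}$ satisfies $\nu^-(\pi)=1$, then
\begin{equation}\label{cayley}
\B=\bigcup_{i=1}^m\ \Cc_{X_1}\times\cdots\times\Cc_{X_{i-1}}\times\Dc_{X_i}\times\Cc_{X_{i+1}}\times\cdots\times\Cc_{X_m}.
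\end{equation}
\end{Lemma}

\begin{proof}
(a) The function $u(Z_i)$ is constant on $\Cc_X$, and by (P4) its value is $\lambda(Z_i)$.

(b) For each base $u$ the nonnegative integers $u(X_i)-\lambda(X_i)$ add up to $1$. Since $I$ is connected, for every $i$ there is a base with $u(X_i)=\lambda(X_i)+1=\rho(X_i)$. Hence $\B$ is contained in the union and meets each of its members. By (P5), if $u(X)$ is maximal, then $u|_X$ can be replaced by any element of $\Dc_X$. If it is minimal, then $u|_X$ can be replaced by any element of $\Cc_X$. Doing this block by block gives the other inclusion.
\end{proof}

Let $T_{a,b}$ be the cycle matroid of a cycle of length $a+1$ in which one edge is replaced by $b$ parallel edges. Its ideal is generated by $x_1\cdots x_a$ and the monomials $x_1\cdots x_ay_j/x_i$ with $i\leq a$ and $j\leq b$. Its base ring is therefore a polynomial ring in one variable over the Segre product of two polynomial rings in $a$ and $b$ variables. The $h$-polynomial is $\sum_i\binom{a-1}{i}\binom{b-1}{i}t^i$.

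\begin{Theorem}\label{structure}
Let $I$ be connected, let $s=s(I)$, and suppose that $n\geq 2s+2$. Then the following holds.
\begin{enumerate}
\item[(a)] After passing to the dual if necessary, there is a partition $\pi$ with $n-s$ blocks and $\nu^-(\pi)=1$. In particular, $\B$ has the form {\em (\ref{cayley})}.
\item[(b)] For all $k\geq1$ one has
\[
\mu(I^k)\geq\sum_{j=0}^k\binom{j+s}{s}\binom{j+n-s-2}{n-s-2}.
\]
In particular, the multiplicity of $F(I)$ is at least $\binom{n-2}{s}$.
\end{enumerate}
For the matroid $T_{s+1,n-s-1}$ equality holds in {\em (b)} for all $k$.
\end{Theorem}

\begin{proof}
(a) We have $q(I)=n-s>\lceil n/2\rceil$. So a partition attaining the maximum in Theorem~\ref{formula} has $\min\{\nu^+,\nu^-\}=1$ and exactly $n-s$ blocks.

(b) Let $X_1,\ldots,X_m$ be these blocks and $s_i=|X_i|-1$. Then $m=n-s$ and $\sum_i s_i=s$. Each $\Cc_{X_i}$ is connected. Otherwise Lemma~\ref{blocks}(a) would give a partition with $\nu^-=1$ and more than $q(I)$ blocks, contrary to Theorem~\ref{formula}. Thus $\Cc_{X_i}$ contains $s_i+1$ affinely independent points, and its $j$-fold sumset has at least $\binom{j+s_i}{s_i}$ elements.

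We write $|w|$ for the sum of the entries of a vector $w$. By (\ref{cayley}), the set $k\B$ contains the products $\prod_i\big(w_i\Dc_{X_i}+(k-w_i)\Cc_{X_i}\big)$, where $w\in\ZZ_{\geq0}^m$ and $|w|=k$. They are disjoint, because their block sums differ. Hence $\mu(I^k)\geq N(s_1,\ldots,s_m)$, where $N(s_1,\ldots,s_m)$ counts the tuples $(w,y_1,\ldots,y_m)$ with
\[
w\in\ZZ_{\geq 0}^m,\quad |w|=k,\quad y_i\in\ZZ_{\geq0}^{s_i},\quad |y_i|\leq k-w_i.
\]

We claim that $N(s_1,s_2,s_3,\ldots,s_m)\geq N(s_1+s_2,0,s_3,\ldots,s_m)$. Fix all $y_i$ and $w_3,\ldots,w_m$, subject to the conditions for $i\geq3$. Let $b=w_3+\cdots+w_m$ and write $z_+=\max\{z,0\}$. On the left side we count the solutions of $w_1+w_2=k-b$ with
\[
w_2\geq(|y_1|-b)_+\qquad\text{and}\qquad w_1\geq(|y_2|-b)_+.
\]
On the right side we count those with $w_2\geq(|y_1|+|y_2|-b)_+$ and $w_1\geq0$. The claim follows from
\[
(|y_1|-b)_++(|y_2|-b)_+\leq(|y_1|+|y_2|-b)_+.
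\]
Since $N$ is symmetric, we obtain $\mu(I^k)\geq N(s,0,\ldots,0)$. Sorting by $j=k-w_1$ shows that this is the sum in (b). That sum is the Hilbert function of the base ring of $T_{s+1,n-s-1}$, whose $h$-polynomial has degree $s$ and takes the value $\binom{n-2}{s}$ at $t=1$.
\end{proof}

The hypothesis $n\geq 2s+2$ is needed in (a). For $s\geq 1$ and $n=2s+1$ the ideal $(x_1,\ldots,x_n)^2$ has $s(I)=s$, while $\nu^\pm(\pi)\geq2$ for all $\pi$.

\medskip
We now turn to the doubling. A set $Y\subset E$ is {\em parallel} if $\rho(Y)=1$, and {\em in series} if it is parallel in the dual. Let $p(I)$ be the largest size of a set of one of these two kinds, with $p(I)=1$ if there is none. We call $i\neq j$ {\em twins} if $\{i,j\}$ is parallel or in series.

\begin{Lemma}\label{twins}
Each $i\in E$ has at most $p(I)-1$ twins.
\end{Lemma}

\begin{proof}
Suppose that $\{i,j\}$ is parallel and $\{i,g\}$ is in series, with $j\neq g$. Then the coordinates $i,j,g$ of every base are $0$ or $1$, with $u_i+u_j\leq1\leq u_i+u_g$. Choose bases $u,v$ with $u_j=1$ and $v_g=0$. Then $u_i=0$ and $v_i=1$. By (P2) there is $f$ such that $u+\eb_i-\eb_f$ and $v-\eb_i+\eb_f$ are bases. The first condition forces $f=j$ and the second $f=g$, a contradiction.

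So, up to duality, all twins of $i$ are parallel to $i$. By submodularity they form, together with $i$, a parallel set.
\end{proof}

\begin{Lemma}\label{twosteps}
Suppose that $i\neq j$ are not twins, and let $u\in\B$. Then there exists $v\in\B$ such that $v-u$ is of one of the following types:
\begin{enumerate}
\item[(1)] a vector with entries $0,\pm1$ whose support contains $\{i,j\}$ and has two or four elements;
\item[(2)] $\pm(\eb_i+\eb_j-2\eb_g)$ with $g\notin\{i,j\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $u_i+u_j$ is constant on $\B$, then $\{i,j\}$ is a component, and one of $u\pm(\eb_i-\eb_j)$ is a base. So assume it is not constant. Let $\Gamma\subset\RR^2$ be defined by
\[
0\leq a\leq\rho(\{i\}),\qquad 0\leq b\leq\rho(\{j\}),\qquad \lambda(\{i,j\})\leq a+b\leq\rho(\{i,j\}).
\]
All six bounds are attained, and none of $a$, $b$, $a+b$ is constant on $\Gamma$. Thus $\Gamma$ is a convex union of triangles of the subdivision of $\RR^2$ by the lines on which $a$, $b$ or $a+b$ is an integer. It is not a single triangle, since $i$ and $j$ are not twins.

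We claim that from $z=(u_i,u_j)$ one can make a horizontal and a vertical unit step, in some order, without leaving $\Gamma$. If $z$ is an acute vertex of one of the triangles in $\Gamma$, we walk along its two legs. Otherwise, by convexity, $z$ lies in only one triangle of $\Gamma$, at its right angle. Then $\Gamma$ also contains the triangle on the other side of the hypotenuse, and we walk to the opposite corner of the resulting square.

Each such step lifts to $\B$. Indeed, let $w\in\B$ with $(w_i+1,w_j)\in\Gamma$. Then neither $\{i\}$ nor $\{i,j\}$ is tight for $w$. So the smallest tight set containing $i$ has an element $g\notin\{i,j\}$, and $w+\eb_i-\eb_g\in\B$ by (P3). The other three directions follow by symmetry and duality. We obtain a base
\[
v=u\pm(\eb_i-\eb_g)\pm(\eb_j-\eb_{g'})\qquad\text{with } g,g'\notin\{i,j\}.
\]
The difference $v-u$ is of type (2) if $g=g'$ and the signs agree, and of type (1) otherwise.
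\end{proof}

We can now prove the inverse theorem.

\begin{Theorem}\label{main}
Let $I$ be a normalized polymatroidal ideal in $n$ variables, and let $\kappa=\mu(I^2)/\mu(I)$ and $p=p(I)$. Then
\[
s(I)\leq n-p\leq\frac{72\kappa}{n}\qquad\text{and}\qquad s(I)+2\leq\frac{4n\kappa}{p^2}.
\]
\end{Theorem}

\begin{proof}
By Lemma~\ref{twins} there are at least $\mu(I)n(n-p)/2$ pairs $(u,\{i,j\})$ such that $u\in\B$ and $i\neq j$ are not twins. For each of them choose $v$ as in Lemma~\ref{twosteps}, of type (1) whenever this is possible, and map the pair to $z=u+v\in2\B$. We show that each $z$ has at most $36$ preimages.

Note that $z$ and $v-u$ determine $u$, and have the same set $O$ of odd coordinates. If $|O|=4$, there are at most $6$ choices for $\{i,j\}\subset O$. There are also at most $6$ choices for $v-u$, since its entries add up to $0$.

If $|O|=2$, then $\{i,j\}=O$, and there are at most two preimages of type (1). Suppose that two preimages are of type (2) with the same sign, say $v-u=\pm(\eb_i+\eb_j-2\eb_g)$ and $v'-u'=\pm(\eb_i+\eb_j-2\eb_{g'})$ with $g\neq g'$. From $u+v=u'+v'$ we get
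\[
v'-u=\pm(\eb_i+\eb_j-\eb_g-\eb_{g'}).
\]
This is of type (1), contrary to the choice of $v$. So there are at most $4$ preimages in this case. It follows that $36\mu(I^2)\geq\mu(I)n(n-p)/2$, that is, $n-p\leq72\kappa/n$.

If $p=1$, the other two inequalities hold because $s(I)\leq n-1$ and $\kappa\geq1$. Let $p\geq2$. Up to duality there is a parallel set $Y$ with $p$ elements. Let $Q=\Cc_{E\setminus Y}$, which is a single point if $Y=E$. We claim that
\begin{equation}\label{dimQ}
s(I)\leq\dim Q\leq n-p.
\end{equation}
Since $\rho$ is additive over the components, $Y$ lies in one of them, say $E_1$. Let $t\geq0$ be the number of components of $\Cc_{E_1\setminus Y}$. These components and the one-element subsets of $Y$ form a partition of $E_1$, which has $\nu^-=\rho(Y)=1$ by Lemma~\ref{blocks}(a). Hence $q(I)\geq p+t$ by Theorem~\ref{formula}. On the other hand, (P6) gives
\[
\dim Q=|E_1|-p-t+\sum_{i\geq2}(|E_i|-1)=\ell-p-t.
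\]
Together with (\ref{codegree}) this proves (\ref{dimQ}).

By (P5) the bases with $u(Y)=1$ form the product $\{\eb_y:y\in Y\}\times Q$. If $u(Y)=0$ and $y\in Y$, then by (P2) there is $f\notin Y$ with $u+\eb_y-\eb_f\in\B$, so that $u|_{E\setminus Y}\in Q+\eb_f$. Therefore
\[
\mu(I)\leq p|Q|+(n-p)|Q|=n|Q|\qquad\text{and}\qquad\mu(I^2)\geq\binom{p+1}{2}|2Q|.
\]
Let $\delta=\dim Q$. Freiman's inequality and $|Q|\geq\delta+1$ yield
\[
|2Q|\geq(\delta+1)|Q|-\binom{\delta+1}{2}\geq\frac{\delta+2}{2}|Q|.
\]
Hence $\kappa\geq p^2(\delta+2)/(4n)$, and (\ref{dimQ}) completes the proof.
\end{proof}

For $t\geq1$ and $n\geq2t+2$ the ideal
\begin{equation}\label{segre}
I=(x_1,\ldots,x_{t+1})(x_{t+2},\ldots,x_n)
\end{equation}
has $s(I)=t$, $n-p=t+1$ and $\kappa=(t+2)(n-t)/4$. So the order of magnitude $\kappa/n$ in Theorem~\ref{main} is optimal, and so is the constant $4$. We make no such claim for the constant $72$.

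\begin{Corollary}\label{threshold}
Let $t\geq0$ be an integer and $\varepsilon>0$, and let $n$ be sufficiently large in terms of $t$ and $\varepsilon$. If a normalized polymatroidal ideal in $n$ variables satisfies
\[
\mu(I^2)\leq\Big(\frac{t+3}{4}-\varepsilon\Big)n\,\mu(I),
\]
then $s(I)\leq t$. The number $(t+3)/4$ is best possible.
\end{Corollary}

\begin{proof}
Theorem~\ref{main} gives $p\geq n-18(t+3)$, and then $s(I)+2\leq(t+3-4\varepsilon)n^2/p^2<t+3$ for large $n$. For the last assertion use (\ref{segre}) with $t+1$ in place of $t$.
\end{proof}

\section{Two classification problems}

\subsection{Freiman polymatroids}

Recall that $I$ is Freiman if and only if $s(I)\leq1$. We set $\nn=(x_1,x_2)$.

\begin{Theorem}\label{classification}
For a polymatroidal ideal $I$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $I$ is a Freiman ideal.
\item[(b)] Up to monomial factors, duality and a relabeling of the variables, $I$ is one of the following ideals, where $a\geq0$:
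\begin{enumerate}
\item[(i)] $\nn^a\pp$, where $\pp\neq0$ is generated by variables;
\item[(ii)] $\nn^a\big((x_1x_2)+\nn\,(x_3,\ldots,x_n)\big)$, where $n\geq3$;
\item[(iii)] $(x_1,x_2,x_3)^2$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

All ideals in this list are polymatroidal, being products of matroidal ideals. The proof uses

\begin{Lemma}\label{pair}
Let $I$ be normalized and connected with $n\geq3$. If there is a partition $\pi$ with $n-1$ blocks and $\nu^-(\pi)=1$, then $I$ is of the form {\em (i)} or {\em (ii)}.
\end{Lemma}

\begin{proof}
Let $X=\{1,2\}$ be the block with two elements and $b=\lambda(X)$. Lemma~\ref{blocks}(b) gives $I=J'+J\,(x_3,\ldots,x_n)$, where $J$ and $J'$ are the ideals of $\Cc_X$ and $\Dc_X$. They are generated in degrees $b$ and $b+1$, and in each of them the exponents of $x_1$ form an interval.

By (P4) both $x_1^b$ and $x_2^b$ belong to $J$, so $J=\nn^b$. Again by (P4), for $i=1,2$ the largest exponent of $x_i$ in a generator of $J'$ is $\rho(\{i\})\geq b$. Hence $J'$ is one of
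\[
\nn^{b+1},\qquad x_1\nn^b,\qquad x_2\nn^b,\qquad x_1x_2\nn^{b-1},
\]
where $b\geq1$ in the last case. The first three cases give (i), and the last gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
(a)$\Rightarrow$(b): Principal ideals are covered by (i), so we may assume that $I$ is normalized.

Suppose first that $I$ is connected. If $s(I)=0$, then by Theorem~\ref{structure}(a) the ideal $I$ or its dual is generated in degree $1$. Let $s(I)=1$. If $n=2$, then $I$ is a power of $\nn$. If $n\geq4$, we apply Theorem~\ref{structure}(a) and Lemma~\ref{pair}.

If $n=3$, then $q(I)=2$. By Theorem~\ref{formula} there is, up to duality, a partition with $(|\pi|,\nu^-)=(2,1)$ or $(3,2)$. In the first case Lemma~\ref{pair} applies. In the second case $I$ is generated by quadrics. If it contains all three squares, then it is (iii), by (P1). Otherwise $\rho(\{i\})=1$ for some $i$, and Lemma~\ref{pair} applies to the partition $\{\{i\},E\setminus\{i\}\}$.

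Suppose now that $I$ is not connected. All components have at least two elements, so (\ref{product}) forces $c=2$, $|E_2|=2$ and $s(I_1)=0$. By the connected case $I_1$ or its dual is generated by variables. After relabeling $I_2=\nn^a$, which is its own dual. Thus $I$ or its dual is of the form (i).

(b)$\Rightarrow$(a): In case (iii) we have $\ell=3$, $\mu(I)=6$ and $\mu(I^2)=15$, so equality holds in (\ref{freiman}). In cases (i) and (ii), forgetting the first two coordinates maps $\B$ onto the vertex set of a unimodular simplex, say with $m$ vertices. The fibers have dimension at most $1$, so $\ell\leq m+1$. A relative interior lattice point of $kP$ is mapped to a relative interior lattice point of the $k$th dilate of the simplex, so $q(I)\geq m$. Hence $s(I)\leq1$ by (\ref{codegree}).
\end{proof}

\begin{Corollary}\label{matroids}
A matroid is Freiman if and only if, after its loops and coloops are removed, it is empty, or it or its dual is one of
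\[
U_{1,b},\qquad U_{1,2}\oplus U_{1,b},\qquad T_{2,b}\qquad(b\geq2).
\]
Here $U_{1,b}$ consists of $b$ parallel elements. In particular, every Freiman matroid is the cycle matroid of a planar multigraph.
\end{Corollary}

\begin{proof}
For matroidal ideals, normalization removes the loops and coloops, and our duality is matroid duality. So we only have to pick from Theorem~\ref{classification} the ideals whose normalization is squarefree. Case (i) gives $U_{1,b}$ and $U_{1,2}\oplus U_{1,b}$. Case (ii) requires $a=0$ and gives $T_{2,n-2}$, where $T_{2,1}$ is dual to $U_{1,3}$. The ideal (iii) is not squarefree.
\end{proof}

\subsection{The regularity for cycle matroids}

Let $G$ be a $2$-connected simple graph with $e$ edges, and $I$ the ideal of its cycle matroid. It is normalized and connected. We write $q(G)=q(I)$. In \cite{HHZ} the regularity of the base ring means the number
\[
r(G)=s(I)+1=e+1-q(G).
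\]
It is shown there that $3\leq r(G)\leq e-1$ unless $G$ is a cycle, and it is asked whether all these values occur.

\begin{Theorem}\label{graphs}
Let $3\leq r<e$. There exists a $2$-connected simple graph $G$ with $e$ edges and $r(G)=r$, if and only if $r\leq e-2$, or $e$ is even and $e\geq6$.
\end{Theorem}

A set $X$ of edges is tight for a spanning tree $T$ exactly when it contains the fundamental cycle of each edge in $X\setminus T$. We call a sequence $T_1,\ldots,T_k$ of spanning trees {\em interior} if only $\emptyset$ and $E(G)$ are tight for all of them. The sum of their incidence vectors then lies in the relative interior of $kP$, so that $q(G)\leq k$.

\begin{Lemma}\label{ear}
Let $T_1,\ldots,T_k$ be an interior sequence in $G$, let $f\in T_1\cap T_2$, and let $2\leq l\leq k-1$. Let $G'$ arise from $G$ by joining the ends of $f$ by a new path $W$ of length $l$. Then $G'$ has an interior sequence of length $k$ such that some edge of $W$ lies in at least two of its members.
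\end{Lemma}

\begin{proof}
Let $T_1'=(T_1\setminus\{f\})\cup W$. For $i\geq2$ let $T_i'=T_i\cup(W\setminus\{g_i\})$, where the edges $g_2,\ldots,g_k$ exhaust $W$ and $g_2$ occurs only once among them. Then $g_2$ lies in $k-1\geq2$ of the new trees.

Let $X$ be tight for all $T_i'$. If $X$ contains some $g_i$, then it contains its fundamental cycle for $T_i'$, and hence $W$. It then contains the fundamental cycle $W\cup\{f\}$ of $g_2$ for $T_2'$. Conversely, if $f\in X$, then $W\subset X$ because of $T_1'$. So $X$ contains all or none of $W\cup\{f\}$.

The fundamental cycle of an edge of $E(G)\setminus T_i$ is the same for $T_i'$ as for $T_i$, except that for $i=1$ the edge $f$ is replaced by $W$. It follows that $X\cap E(G)$ is tight for all $T_i$. Hence $X=\emptyset$ or $X=E(G')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
Let $k=e+1-r$. Then $2\leq k\leq e-2$, and we look for $G$ with $q(G)=k$. Note that always $q(G)\geq2$, since all lattice points of $P$ are vertices.

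Let $k=2$. The only possible relative interior lattice point of $2P$ is $(1,\ldots,1)$, so $q(G)=2$ requires $e=2(|V(G)|-1)$. Thus $e$ is even, and $e\neq4$ because $G$ is simple.

Conversely, let $G$ be the wheel with $t\geq3$ spokes, so that $e=2t$. We have to show that $|X|<2\rho(X)$ for each proper nonempty set $X$ of edges, and we may assume that $X$ is connected. If $X$ meets the hub and $j$ other vertices, then $\rho(X)=j$. It has at most $j$ spokes and at most $j$ rim edges, with equality in both only for the whole wheel. If $X$ avoids the hub, then it is a path or the rim, and again the inequality holds. Hence $q(G)=2$.

Let $k\geq4$, or let $k=3$ and $e$ be odd. Then $e-k\geq2$ is a sum of integers between $2$ and $k-1$. The $k$ spanning trees of a cycle of length $k$ form an interior sequence, and each edge lies in at least two of them. We apply Lemma~\ref{ear} first to an edge of the cycle, and afterwards always to an edge of the path added last. This gives a $2$-connected simple graph $G$ with $e$ edges and $q(G)\leq k$.

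Let $k=3$ and $e$ be even, so that $e\geq6$. Here we start with $K_{2,3}$. It is the union of three paths $W_1,W_2,W_3$ of length $2$ with common ends. Label the edges of $W_j$ as $f_{ji}$ with $i\neq j$, and let $T_i$ be the complement of $\{f_{ji}:j\neq i\}$. The fundamental cycle of $f_{ji}$ for $T_i$ is $W_i\cup W_j$. So $T_1,T_2,T_3$ is interior, and each edge lies in two of these trees. Adding $(e-6)/2$ paths of length $2$ as before, we obtain $G$ with $e$ edges and $q(G)\leq3$.

In both constructions $G$ contains a path of length $k-1$ whose inner vertices have degree $2$. Let $\pi$ have one block for each edge of this path, and one block for all other edges. The last block has rank $d-(k-2)$. Thus $|\pi|=k$ and $\nu^+(\pi)=1$, and Theorem~\ref{formula} gives $q(G)\geq k$.
\end{proof}

\end{document}
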